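\documentclass[12pt,oneside]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollaryx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IDB}{I\underline{\Omega}}
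\newcommand{\RHom}{\bR\cH om}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\codim}{codim}

\title[Pre-$k$-rational singularities are pre-$k$-Du Bois]
{A short proof that pre-$k$-rational singularities are pre-$k$-Du Bois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of the theorem of Shen, Venkatesh and Vo that normal varieties with pre-$k$-rational singularities are pre-$k$-Du Bois. It compares the Hodge and weight filtrations on the stalks of the intersection complex, using only the basic formalism of mixed Hodge modules. It needs neither the extension theorem of Kebekus and Schnell nor an injectivity theorem, and it involves no hyperplane sections, no compactification, and no induction on $k$ or on the dimension.
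\end{abstract}

\maketitle

\section{Introduction}

Rational singularities are Du Bois, by a theorem of Kov\'acs \cite{Kov99} and Saito \cite{Sai00}. Both classes have higher versions, defined through the graded pieces $\DB^p_X$ of the Du Bois complex. For local complete intersections the implication was extended to these versions in \cite{FL22} and \cite{MP22}, and for isolated singularities in \cite{FL22}. To treat arbitrary varieties, Shen, Venkatesh and Vo \cite{SVV23} introduced the following conditions.

\begin{definition}\label{def:pre}
Let $X$ be a complex variety of pure dimension $n$, and put $\DD_X(-)=\RHom(-,\omega_X^\bullet)[-n]$. The singularities of $X$ are
\begin{itemize}
\item \textit{pre-$k$-Du Bois} if $\cH^i\DB^p_X=0$ whenever $i>0$ and $0\le p\le k$;
\item \textit{pre-$k$-rational} if $\cH^i\DD_X(\DB^{n-p}_X)=0$ whenever $i>0$ and $0\le p\le k$.
\end{itemize}
On a normal variety, the conditions are imposed on each connected component.
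\end{definition}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{thmx}[{\cite[Theorem B]{SVV23}}]\label{thm:main}
If a normal variety has pre-$k$-rational singularities, then it has pre-$k$-Du Bois singularities.
\end{thmx}

The earlier proofs known to us have two parts. The first is a splitting criterion: if $X$ is pre-$(k-1)$-Du Bois and $\cH^0\DB^k_X\to\DB^k_X$ has a left inverse, then $X$ is pre-$k$-Du Bois. In \cite{SVV23}, general hyperplane sections reduce the problem to the case where the conclusion fails at only finitely many points. Hodge theory on a compactification is then transferred to local cohomology at these points (see also \cite[Proposition 3.4]{KW25}). The criterion also follows from the injectivity theorem conjectured in \cite{PSV24}. That theorem was proved by Kov\'acs \cite{Kov25} using cyclic covers, and by Chen, Dirks and Olano \cite{CDO26} using duality for filtered differential complexes and Saito's theory. The second part constructs the left inverse from an isomorphism $\cH^0\DB^k_X\cong\cH^0\DD_X(\DB^{n-k}_X)$. This rests on the extension theorem for differential forms of Kebekus and Schnell \cite{KS21}, a substantial application of mixed Hodge modules; see \cite[Remark 2.5]{SVV23} and \cite[Section 6]{NN25}.

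Our proof needs neither part. We consider the simple Hodge modules by which the constant sheaf differs from the intersection complex, and let $m$ be the least Hodge index occurring in them. By Hodge symmetry, the intersection Du Bois complex $\IDB^p_X$ agrees with $\DB^p_X$ for $p<m$, and with $\DD_X(\DB^{n-p}_X)$ for $p\le m$. The second range is longer by one. If $m\le k$, the hypothesis therefore gives information about the index $m$ itself, and a look at stalks shows that this index cannot occur. The argument still uses Saito's theory, but only through the foundational statements collected in Propositions \ref{prop:mhm} and \ref{prop:constant}.

The versions of the theorem that include conditions in cohomological degree $0$ follow as well, again without \cite{KS21}. Their definitions are recalled in Section \ref{sec:main}.

\begin{corollaryx}[{\cite[Corollary C, Theorem D(b)]{SVV23}}]\label{cor:main}
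Strict $k$-rational singularities are strict $k$-Du Bois, and $k$-rational singularities are $k$-Du Bois.
\end{corollaryx}

Several of the ideas come from earlier work. Mixed Hodge modules were used for the case $k=0$ by Saito \cite{Sai00}. The use of Hodge symmetry and duality in Lemma \ref{lem:range} and in Step 1 of the proof is due to Park and Popa \cite{PP24}. Stalkwise criteria in the spirit of Lemma \ref{lem:detect} appear in the work of Dirks, Olano and Raychaudhury; see \cite{DOR25}, as well as \cite[Section 2]{DOR26} and the references there. Lemma \ref{lem:stalk} adapts a classical argument about the fibers of a resolution of a rational singularity, found for example in \cite{Nam01}. The isomorphisms $\DB^p_X\cong\IDB^p_X$ for $p\le k$, which we obtain along the way, are known from \cite{PSV24}. See also \cite[Lemma 3.2]{KLV25}, whose proof takes Theorem \ref{thm:main} as an input. Our contribution is the observation that these ideas, combined with the weight bound on local intersection cohomology, prove Theorem \ref{thm:main} directly. All three lemmas are proved in full below.

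\textbf{Outline of the paper.} Section \ref{sec:prelim} states what we use from Saito's theory. Section \ref{sec:stalks} contains two lemmas about the Hodge filtration on stalks. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced, separated and of finite type over $\CC$, and points are closed unless stated otherwise. Our statements are local, and a connected normal variety is irreducible. We therefore fix an irreducible closed subvariety $X$ of $Y=\mathbb A^N$, of dimension $n$. Complexes on $X$ are regarded as complexes on $Y$. This is compatible with cohomology sheaves and with Grothendieck duality.

\subsection{Hodge coniveau}
The \textit{coniveau} of a rational mixed Hodge structure $H$ is
\[\nu(H)=\sup\{p\in\ZZ \mid F^pH_\CC=H_\CC\},\]
so that $\nu(0)=\infty$. By Hodge symmetry, each Hodge type $(p,q)$ of $H$ satisfies both $p\ge\nu(H)$ and $q\ge\nu(H)$. Hence, if $H\ne0$ has weights $\le w$, then
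\begin{equation}\label{eq:symmetry}
F^pH_\CC=0\ \text{ for } p>w-\nu(H),\qquad\text{and}\qquad 2\nu(H)\le w.
\end{equation}

\subsection{Mixed Hodge modules}
A mixed Hodge module $M$ on $X$ has an underlying filtered right $\mathcal D_Y$-module $(\cM,F_\bullet)$. We write $\DR(M)$ for its \textit{analytic} de Rham complex, placed in degrees $-N,\dots,0$. It carries the exhaustive decreasing filtration
\[F^p\DR(M)=\big[F_{-p-N}\cM\otimes\textstyle\bigwedge^N T_Y\to\cdots\to F_{-p-1}\cM\otimes T_Y\to F_{-p}\cM\big]^{\rm an}.\]
The quotient $\gr^p\DR(M)=F^p/F^{p+1}$ is the analytification of a complex of coherent algebraic sheaves. We use the same notation for both complexes, since a cohomology sheaf vanishes for one exactly when it vanishes for the other.

Recall that the direct image of a filtered right $\mathcal D$-module $(\cN,F_\bullet)$ under a closed embedding of smooth varieties of codimension $c$ is given locally by
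\begin{equation}\label{eq:embedding}
\cN[\partial_1,\dots,\partial_c],\qquad F_q=\bigoplus_\alpha F_{q-|\alpha|}\cN\cdot\partial^\alpha .
\end{equation}

For $M\in D^b\MHM(X)$, we denote by $\cH^jM$ its cohomology objects in $\MHM(X)$. One says that $M$ has weights $\le w$ if each $\cH^jM$ has weights $\le w+j$. The following facts are in \cite[Sections 2.4, 5.1, 5.2]{Sai88} and \cite[Section 4]{Sai90}.

\begin{proposition}\label{prop:mhm}
Mixed Hodge modules on $X$ have the following properties.
\begin{enumerate}
\item $\DR$, $F^p\DR$ and $\gr^p\DR$ extend to exact functors on $D^b\MHM(X)$, and $\DR(M)$ is the complexification of the constructible complex underlying $M$.
\item For the inclusion $i$ of a point $x\in X$, the adjoint functors $i^*$ and $i_*$ lift to complexes of mixed Hodge modules. Thus $M_x:=i^*M$ is a complex of mixed Hodge structures. If $M$ has weights $\le w$, then so does $M_x$.
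\item Every mixed Hodge module has finite length. A simple one $S$ is pure of some weight $w$, its support $Z$ is irreducible of some dimension $d$, and its $\mathcal D$-module has no nonzero section supported on a proper closed subset of $Z$. On a smooth dense open subset $U\subset Z$ we have $S=V[d]$, for a variation of Hodge structure $V$ of weight $w-d$. The corresponding $\mathcal D_U$-module is $\omega_U\otimes\cV$, with $F_{-p}=\omega_U\otimes F^{p-d}\cV$, where $\cV$ is the flat bundle of $V$.
\item For $S$ as in (3), a polarization induces isomorphisms
\[\RHom(\gr^p\DR(S),\omega_X^\bullet)\cong\gr^{w-p}\DR(S)\qquad\text{for all }p\in\ZZ.\]
\end{enumerate}
\end{proposition}

For $S$ as in (3), let $\nu(S)$ be the coniveau of any fiber of $V$. The \textit{constituents} of $M\in D^b\MHM(X)$ are the finitely many composition factors of the modules $\cH^jM$.

\begin{lemma}\label{lem:range}
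If $S$ is simple of weight $w$, then $\gr^p\DR(S)$ is acyclic unless $\nu(S)\le p\le w-\nu(S)$.
\end{lemma}

\begin{proof}
Let $\cM$ be the $\mathcal D_Y$-module of $S$, and let $p>w-\nu(S)$. Since $V$ has weight $w-d$, \eqref{eq:symmetry} gives $F^{p-d}\cV=0$. By \eqref{eq:embedding}, the sheaf $F_{-p}\cM$ is supported on $Z\smallsetminus U$, so it is zero. Hence $F^p\DR(S)=0$. The case $p<\nu(S)$ follows from this one by Proposition \ref{prop:mhm}(4).
\end{proof}

\subsection{The Du Bois complex and the intersection complex}
Let $\QQ^H_X\in D^b\MHM(X)$ be the constant object, and let $\IC^H_X$ be the intersection complex, a simple Hodge module of weight $n$. We put
\[I=\IC^H_X[-n],\qquad \IDB^p_X=\gr^p\DR(I)[p].\]
Then $I$ has weight $0$, and Proposition \ref{prop:mhm}(4) becomes
\begin{equation}\label{eq:selfdual}
\IDB^p_X\cong\DD_X(\IDB^{n-p}_X)\qquad\text{for all }p\in\ZZ.
\end{equation}

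\begin{proposition}\label{prop:constant}
The objects $\QQ^H_X$ and $I$ have the following properties.
\begin{enumerate}
\item \textup{\cite[Theorem 0.2]{Sai00}} $\gr^p\DR(\QQ^H_X)[p]\cong\DB^p_X$ for all $p\in\ZZ$, where $\DB^p_X=0$ unless $0\le p\le n$.
\item \textup{\cite[Section 4.5]{Sai90}} $\QQ^H_X$ has weights $\le0$, $\cH^j\QQ^H_X=0$ for $j>n$, and $\gr^W_n\cH^n\QQ^H_X=\IC^H_X$.
\item \textup{\cite[Section 3]{GM83}} The constructible complex underlying $I$ has no cohomology sheaves in negative degrees. Its cohomology sheaf in degree $0$ is $u_*\QQ$, where $u$ is the inclusion of the smooth locus of $X$.
\end{enumerate}
\end{proposition}

By (2), there is an exact triangle
\begin{equation}\label{eq:triangle}
K\to\QQ^H_X\to I\xrightarrow{+1}
\end{equation}
in which the cohomology objects of $K$ are the $\cH^j\QQ^H_X$ for $j<n$, together with $W_{n-1}\cH^n\QQ^H_X$. In particular, \textit{every constituent of $K$ has weight $\le n-1$}. This $K$ is the RHM-defect object studied in \cite{PP24}.

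\section{Behavior under taking stalks}\label{sec:stalks}

We first show that vanishing for the graded de Rham complex in one cohomological degree controls the Hodge filtration on stalks in that degree.

\begin{lemma}\label{lem:stalk}
Let $M\in D^b\MHM(X)$ and $j,r\in\ZZ$. If $\cH^j\gr^p\DR(M)=0$ for all $p\le r$, then $\nu(H^j(M_x))>r$ for every $x\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:embedding}, $\DR(i_*M_x)$ is the Koszul complex of $\partial_1,\dots,\partial_N$ acting on $(M_x)_\CC[\partial_1,\dots,\partial_N]$. It is thus filtered quasi-isomorphic to $((M_x)_\CC,F)$, placed at $x$. The adjunction morphism $M\to i_*M_x$ therefore induces a commutative square
\[
\begin{array}{ccc}
\cH^j(F^{r+1}\DR(M))_x & \longrightarrow & \cH^j(\DR(M))_x\\[3pt]
\big\downarrow & & \big\downarrow\\[3pt]
F^{r+1}H^j(M_x)_\CC & \longrightarrow & H^j(M_x)_\CC .
\end{array}
\]
The right vertical map is an isomorphism, by Proposition \ref{prop:mhm}(1) and (2). By hypothesis, $\cH^j(F^{p+1}\DR(M))\to\cH^j(F^p\DR(M))$ is surjective for every $p\le r$. Since the filtration is exhaustive, the top map is surjective. Hence so is the bottom one.
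\end{proof}

Next, a bound on the coniveau passes from the stalks to the constituents.

\begin{lemma}\label{lem:detect}
Let $M\in D^b\MHM(X)$ and $r\in\ZZ$. If $\nu(H^j(M_x))>r$ for all $j$ and all $x\in X$, then $\nu(S)>r$ for every constituent $S$ of $M$.
\end{lemma}

\begin{proof}
Call a constituent $S$ \textit{bad} if $\nu(S)\le r$, and suppose that there is one. Let $Z$ be maximal among the supports of bad constituents, let $d=\dim Z$, and let $x$ be a general point of $Z$. Since $F^{r+1}$ is an exact functor on mixed Hodge structures,
\[T^a(L)=H^a(L_x)_\CC/F^{r+1}\]
is a cohomological functor of $L\in D^b\MHM(X)$.

If a constituent $S$ is not bad, then all $T^a(S)$ vanish, by Lemmas \ref{lem:range} and \ref{lem:stalk}. If $S$ is bad with support other than $Z$, they vanish because $x$ lies outside that support. If $S$ is bad with support $Z$, then $S_x=V_x[d]$, so $T^a(S)\ne0$ exactly when $a=-d$.

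Going up a composition series, we find that $T^a(\cH^bM)=0$ for all $a\ne-d$ and all $b$, while $T^{-d}(\cH^bM)\ne0$ for some $b$. The spectral sequence
\[E_2^{a,b}=T^a(\cH^bM)\implies T^{a+b}(M)\]
thus has exactly one nonzero column. Hence $T^{b-d}(M)\ne0$ for some $b$, contrary to the hypothesis.
\end{proof}

\section{Pre-$k$-rational implies pre-$k$-Du Bois, and consequences}\label{sec:main}

The proof applies Lemma \ref{lem:stalk} to $I$ and Lemma \ref{lem:detect} to $K$. Normality serves only to identify their stalks, in Step 3.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be as in Section \ref{sec:prelim}, normal and pre-$k$-rational. Put
\[m=\min\{\nu(S)\mid S\text{ is a constituent of }K\},\]
with $m=\infty$ if $K=0$.

\medskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:compare}
\IDB^p_X\cong\DB^p_X\ \text{ for }p<m,\qquad
\IDB^p_X\cong\DD_X(\DB^{n-p}_X)\ \text{ for }p\le m.
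\end{equation}
The constituents of $K$ have weight $\le n-1$, so by Lemma \ref{lem:range}, $\gr^p\DR(K)$ is acyclic unless $m\le p\le n-1-m$. By \eqref{eq:triangle}, the map $\DB^p_X\to\IDB^p_X$ is then an isomorphism for $p<m$ and for $p\ge n-m$. The first range gives the first claim. The second range, together with \eqref{eq:selfdual}, gives the second.

It now suffices to prove that $m>k$, for then
\begin{equation}\label{eq:conclusion}
\DB^p_X\cong\IDB^p_X\cong\DD_X(\DB^{n-p}_X)\qquad\text{for }p\le k,
\end{equation}
and the last complex has no higher cohomology by hypothesis. Suppose instead that $m\le k$.

\medskip
\noindent\textbf{Step 2.} We show that $\nu(H^j(I_x))>m$ for all $j\ge1$ and all $x\in X$.

For $p\le\min(j-1,m)$, the second isomorphism in \eqref{eq:compare} gives
\[\cH^j\gr^p\DR(I)=\cH^{j-p}\IDB^p_X\cong\cH^{j-p}\DD_X(\DB^{n-p}_X)=0.\]
The vanishing holds for $p\ge0$ because $X$ is pre-$k$-rational, and for $p<0$ because $\DB^{n-p}_X=0$. By Lemma \ref{lem:stalk},
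\[\nu(H^j(I_x))>\min(j-1,m).\]
If $j>m$, this is the claim. If $j\le m$, then $H^j(I_x)$ has coniveau $\ge j$, and it has weights $\le j$ by Proposition \ref{prop:mhm}(2). Since $2j>j$, it is zero by \eqref{eq:symmetry}, and the claim holds again.

\medskip
\noindent\textbf{Step 3.} We derive a contradiction.

Since $X$ is normal, each point has arbitrarily small analytic neighborhoods with connected smooth locus, so $u_*\QQ=\QQ_X$. The morphism $\QQ^H_X\to I$ is the identity on the smooth locus. By Proposition \ref{prop:constant}(3), it therefore induces isomorphisms on the cohomology of stalks in degrees $\le0$. Now \eqref{eq:triangle} gives isomorphisms of mixed Hodge structures
\[H^{j+1}(K_x)\cong
\begin{cases}
H^j(I_x)&\text{if }j\ge1,\\
0&\text{if }j\le0.
\end{cases}\]
By Step 2, all of these have coniveau $>m$. Lemma \ref{lem:detect} then shows that $\nu(S)>m$ for every constituent $S$ of $K$, which contradicts the definition of $m$.
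\end{proof}

We turn to the corollary, and recall the remaining definitions of \cite{SVV23}. For an $n$-dimensional variety $X$ there are natural morphisms
\[\Omega^p_X\xrightarrow{\ \alpha_p\ }\DB^p_X\xrightarrow{\ \beta_p\ }\DD_X(\DB^{n-p}_X).\]
The singularities of $X$ are
\begin{itemize}
\item \textit{strict $k$-Du Bois} if $\alpha_p$ is an isomorphism for $0\le p\le k$;
\item \textit{strict $k$-rational} if $\beta_p\alpha_p$ is an isomorphism for $0\le p\le k$;
\item \textit{$k$-Du Bois} if $X$ is seminormal and pre-$k$-Du Bois, $\codim_X(X_{\rm sing})\ge2k+1$, and $\cH^0\DB^p_X$ is reflexive for $0\le p\le k$;
\item \textit{$k$-rational} if $X$ is normal and pre-$k$-rational, and $\codim_X(X_{\rm sing})>2k+1$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $X$ is strict $k$-rational. Let $f\colon\tilde X\to X$ resolve the union of its $n$-dimensional components. Then $\DB^n_X\cong\bR f_*\omega_{\tilde X}$, so the condition for $p=0$ reads $\cO_X\cong\bR f_*\cO_{\tilde X}$. Thus $X$ is normal of pure dimension $n$, and it is clearly pre-$k$-rational. Working locally, we have \eqref{eq:conclusion}. For $0\le p\le k$, the source and target of $\beta_p$ are therefore isomorphic coherent sheaves, and $\beta_p$ is surjective because $\beta_p\alpha_p$ is. A surjective endomorphism of a coherent sheaf is bijective. Hence $\beta_p$ is an isomorphism, and so is $\alpha_p$.

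Now suppose that $X$ is $k$-rational. Given Theorem \ref{thm:main}, it remains to check locally that $\cF=\cH^0\DB^p_X$ is reflexive for $0\le p\le k$. By \eqref{eq:conclusion} and \eqref{eq:selfdual},
\[\DD_X(\cF)\cong\IDB^{n-p}_X=\gr^{n-p}\DR(\IC^H_X)[-p],\]
and this complex lies in degrees $\le p$. By local duality, $\cF$ has depth $\ge c-p$ at every scheme point of $X$ of codimension $c$. At points of $X_{\rm sing}$ we have $c-p\ge k+2\ge2$. Hence $\cF\cong u_*u^*\cF\cong u_*\Omega^p_{X\smallsetminus X_{\rm sing}}$, which is reflexive because $X$ is normal.
\end{proof}

\end{document}
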